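\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vC}{\mathbf{C}}
\newcommand{\vT}{\mathbf{T}}
\newcommand{\vW}{\mathbf{W}}
\newcommand{\vZ}{\mathbf{Z}}
\newcommand{\pro}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Ends of Rotating Shrinking Solitons]
{The Ends of Rotating Shrinking Solitons for Curve Shortening in $\R^n$}
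\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the ends of the solutions of Curve Shortening in $\R^n$ that
rotate while they shrink. An end converges exponentially to one circle or to
one Abresch-Langer curve, or follows a logarithmic spiral to infinity, or else
is \emph{exotic}: it runs up and down a line infinitely often and accumulates
on the whole line.

Exotic ends were predicted by Altschuler, Altschuler, Angenent and Wu on the
basis of formal asymptotics. We prove that they exist whenever the rotation
has an axis, we find all of them, and we show that the heights at which they
turn grow like a tower of exponentials, with an explicit constant. We also
show that each logarithmic spiral belongs to exactly one soliton, and that
almost every soliton converges at both ends to circles of the highest rotation
frequency.
\end{abstract}

\section{Introduction}

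A curve in $\R^n$ moves by \emph{Curve Shortening} when its normal velocity
equals its curvature vector. Let $\cA\neq0$ be a skew symmetric matrix and put
$\cB=1-\cA$. The curves $(-2t)^{\cB/2}\vC$, $t<0$, rotate and shrink, and they
move by Curve Shortening precisely when
\begin{equation}\label{eq:soliton}
  \vC_{ss}=-\pro_\vT(\cB\vC),\qquad \vT=\vC_s .
\end{equation}
Here $s\in\R$ is arc length and $\pro_\vT$ is the orthogonal projection onto
$\vT^\perp$. Up to scaling, every rotating shrinking soliton is of this form,
and in this paper a \emph{soliton} is a solution of \eqref{eq:soliton}. The
equation defines a flow $\Phi_s$ on $\R^n\times\Sph^{n-1}$. Since $\vC(-s)$ is
a soliton whenever $\vC(s)$ is, ``the end'' will mean the end $s\to+\infty$.

Let $N(\cA)$ and $R(\cA)$ be the null space and range of $\cA$. We have
$R(\cA)=F_1\oplus\dots\oplus F_m$, where $\cA^2=-\Omega_k^2$ on $F_k$ and
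$0<\Omega_1<\dots<\Omega_m$. We write
\[
\vC=\vZ+\vW,\qquad \vW=\vW_1+\dots+\vW_m,\qquad \vZ\in N(\cA),\quad \vW_k\in F_k .
\]
A soliton in $N(\cA)$ is either a line through the origin or a bounded plane
curve, which we call an \emph{Abresch-Langer curve} \cite{AL} whether or not it
is closed. We will meet four kinds of ends. Below, $c$ is some positive
constant.

\begin{description}
\item[Circular ends] For some $k$ and some unit vector $\vC_0\in F_k$,
  \[
  \vC(s)=e^{\pm s\cA/\Omega_k}\vC_0+\cO(e^{-cs}).
  \]
\item[Abresch-Langer ends] $\vC(s)=\vC_*(s)+\cO(e^{-cs})$ for some
  Abresch-Langer curve $\vC_*$ in $N(\cA)$.
\item[Spiral ends] $\sigma=\ln\|\vC\|$ tends to infinity, and
  $\vC=e^{\sigma\cB}\xi_\infty+\cO(e^{-\sigma})$ for some unit vector
  $\xi_\infty$.
\item[Exotic ends] There is a line $\ell\subset N(\cA)$ through the origin
  such that the soliton lies in $R(\cA)\oplus\ell$, $\vW(s)\to0$, and the end
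  accumulates at every point of $\ell$.
\end{description}

Halldorsson \cite{Hall} treated the case $n=2$. He found circular ends, and at
least one soliton with a spiral end, the \emph{comet spiral}. Solitons lying
on a sphere were studied in \cite{HS,RT}. The general case is the subject of
\S\S7--8 of the paper \cite{Zoo} by Altschuler, Altschuler, Angenent and Wu,
on which we build. They found a monotone quantity and deduced that bounded
ends accumulate on circles or Abresch-Langer curves, with a single limit
circle when the nonzero eigenvalues of $\cA$ are simple. They also constructed
spiral ends by shooting. Their paper closes with two open problems. The first
is the conjecture that an end which accumulates on an Abresch-Langer curve
converges to it. The second is whether an end can accumulate on a line. They
reported preliminary matched asymptotic expansions which suggest that this
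does happen in $\R^3$, and they called such solitons exotic. We know of no
later proof of either statement.

\subsection*{Summary of main results}
The first theorem says that the list above is complete. It contains the
conjecture on Abresch-Langer curves. Its last sentence proves, in a sharper
form, the assertion about almost all solitons in the abstract of \cite{Zoo}.

\begin{theorem}\label{thm:class}
Every end of every soliton is of exactly one of the four kinds above. If the
soliton does not lie in $N(\cA)$, and $k$ is the largest index with
$\vW_k\not\equiv0$, then at least one of its two ends converges to a circle in
$F_k$. For an open set of initial data of full measure, both ends converge to
circles in $F_m$.
\end{theorem}

\begin{theorem}\label{thm:exist}
For every unit vector $\xi_\infty\in\R^n$ there is exactly one soliton, up to
a shift in $s$, with a spiral end asymptotic to $e^{\sigma\cB}\xi_\infty$.
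Every Abresch-Langer curve in $N(\cA)$ is the limit of an end of some soliton
that does not lie in $N(\cA)$.
\end{theorem}

In particular the comet spiral is unique up to rotation. Our main result
concerns the fourth kind of end.

\begin{theorem}\label{thm:exotic}
Let $\ell\subset N(\cA)$ be a line through the origin with Euclidean coordinate
$z$, and write points of $R(\cA)\oplus\ell$ as $(\vW,z)$. There is an $R_*$,
depending only on $\cA$, for which the following hold.

\textup{(a)} For every $R\ge R_*$ and every unit vector $\ve\in R(\cA)$ there
is exactly one $\vW_0\in R(\cA)$ such that the soliton with
$\vC(0)=(\vW_0,R)$, $\vT(0)=(\ve,0)$ has an exotic end. The vector $\vW_0$
depends continuously on $(R,\ve)$, and $\vW_0=-\frac{\pi}{2R}\ve+o(1/R)$ as
$R\to\infty$. Every exotic end along $\ell$ arises in this way.

\textup{(b)} Let $R_0,R_1,\dots$ be the successive local maxima of $|z|$ along
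an exotic end, and let $k$ be the smallest index with $\vW_k\not\equiv0$. Then,
as $j\to\infty$,
\[
R_{j+1}^2=\bigl(1+o(1)\bigr)\,
\pi\sqrt{2\Omega_k(1+\Omega_k^2)\sinh\pi\Omega_k}\;\frac{e^{R_j^2/2}}{R_j}.
\]

\textup{(c)} If $n=3$ then, modulo rotations about $\ell$ and the reflection
$z\mapsto-z$, the solitons with an exotic end form a single loop. More
precisely, there is an $R^*>R_*$ such that each of them turns at exactly one
height in $[R_*,R^*)$, every such height belongs to exactly one of them, and
$R^*$ and $R_*$ belong to the same one.
\end{theorem}

Thus exotic ends exist if and only if $N(\cA)\ne\{0\}$, and hence for every
$\cA\neq0$ in odd dimensions. In $\R^3$ we obtain the soliton predicted in
\cite{Zoo}: one end converges to the unit circle in the $xy$-plane, and the
other accumulates on the entire $z$-axis.

The mechanism is as follows. At height $R$ the soliton turns along a small
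Grim Reaper of width $\pi/R$, as was observed in \cite[\S7]{Zoo}. Between turns
it is close to a solution of Hermite's equation. It leaves a turn along the
solution that decays like a Gaussian, and so passes the origin at a distance of
order $Re^{-R^2/2}$. It then drifts away from the axis linearly in $|z|$, and
turns again where its distance to the axis equals the width of the local Grim
Reaper. The matching of a Grim Reaper to Hermite's equation goes back to the
work of Angenent and Vel\'azquez on cusp singularities \cite{AV}. We estimate
one turn in \S\ref{sec:turn}, for complex values of $R$, so that Cauchy's
inequality supplies the derivative bounds. In \S\ref{sec:exotic} we join
infinitely many turns by a contraction argument of Lyapunov-Perron type.
Sections \ref{sec:bounded} and \ref{sec:spiral} deal with the other three kinds
of ends, and \S\ref{sec:global} with both ends together.

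\section{Monotone quantities}

Along a soliton we define
\[
\gamma=\langle\cA\vC,\vT\rangle,\qquad
\lambda=\langle\cB\vC,\vT\rangle=\langle\vC,\vT\rangle-\gamma,\qquad
\rho=e^{-\int_0^s\lambda},\qquad \delta=\|\vC\|^2-1 .
\]
Then \eqref{eq:soliton} reads
\begin{equation}\label{eq:linear}
  \vC_{ss}=\lambda\vC_s-\cB\vC,\qquad\text{or}\qquad (\rho\vC_s)_s=-\rho\,\cB\vC .
\end{equation}
Each of the components $\vZ$, $\vW_k$ solves this linear equation. In
particular, $\vZ$ stays in the span of $\vZ(0)$ and $\vZ_s(0)$, and
$\rho\,\vZ\wedge\vZ_s$ is constant. Put
$\gamma_k=\langle\cA\vW_k,\vW_{k,s}\rangle$, so that $\gamma=\sum\gamma_k$.
Differentiation gives
\begin{gather}
  \lambda_s=1+\lambda^2-\|\cB\vC\|^2\le1,\qquad
  \delta_{ss}=\lambda\delta_s-2\delta,\label{eq:lambda-delta}\\
  (\rho\gamma_k)_s=\rho\|\cA\vW_k\|^2,\qquad
  \gamma_s=\tfrac12\delta_s\gamma+\|\cA\vC\|^2-\gamma^2.\label{eq:gamma}
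\end{gather}
The monotone quantity of \cite{Zoo} is $V=e^{-\|\vC\|^2/2}\gamma$. It is
bounded, and
\begin{equation}\label{eq:V}
  V_s=e^{-\|\vC\|^2/2}\bigl(\|\cA\vC\|^2-\gamma^2\bigr)\ge0 .
\end{equation}
Hence the limits $V_\pm=\lim_{s\to\pm\infty}V$ exist, and $V=V_+$ on every
orbit in the $\omega$-limit set.

The second part of the next lemma is Weyl's limit point argument
\cite[Ch.~9]{CL}.

\begin{lemma}\label{lem:weyl}
If $V_+\le0$, then for all $s$ one has $\gamma\le0$ and
\begin{equation}\label{eq:tail}
  \int_s^\infty\rho\|\cA\vW\|^2\le-\rho(s)\gamma(s).
\end{equation}
If $\int_0^\infty\rho\|\vW_k\|^2<\infty$, then $\gamma_k\le0$ for all $s$. In
particular, $V_+\le0$ implies $\gamma_k\le0$ for all $k$.
\end{lemma}
\begin{proof}
The first statement follows from \eqref{eq:V} and
$(\rho\gamma)_s=\rho\|\cA\vW\|^2$. For the second, let $0\le\chi\le1$ have
compact support in $(0,\infty)$, with $|\chi_s|\le1$. Multiplying the equation
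for $\vW_k$ by $\chi^2\vW_k$ and integrating by parts, we get
$\int\rho\chi^2\|\vW_{k,s}\|^2\le6\int_0^\infty\rho\|\vW_k\|^2$. Therefore
$\rho\gamma_k$ is integrable near $+\infty$. It is nondecreasing, so it is
never positive.
\end{proof}

\section{Bounded ends}\label{sec:bounded}

In this section constants may depend on the soliton. We use Perron's theorem
\cite[Ch.~X, \S11]{Hart}: if $x\not\equiv0$ solves $x'=(B+o(1))x$, with $B$ a
constant matrix, then $s^{-1}\ln\|x(s)\|$ converges to the real part of an
eigenvalue of $B$. So if $B$ has no purely imaginary eigenvalues, bounded
solutions decay exponentially.

\begin{lemma}\label{lem:circle}
If $V_+\ne0$, then the end is circular. If the circle lies in $F_k$, then
$\gamma\to\gamma_\infty=\pm\Omega_k$, $\lambda\to-\gamma_\infty$,
$V_+=\gamma_\infty e^{-1/2}$, and $\vT=\cA\vC/\gamma_\infty+\cO(e^{-cs})$.
\end{lemma}
\begin{proof}
The end is bounded, because $|V|\le\|\cA\|\,\|\vC\|e^{-\|\vC\|^2/2}$. We first
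identify the limit orbits, as in \cite[\S8]{Zoo}. On such an orbit $V$ is a
nonzero constant, so $\cA\vC=\gamma\vT$ by \eqref{eq:V}. Then
$\langle\vC,\vT\rangle=0$, $\gamma$ is constant, and
$-\vC=\vC_{ss}=\gamma^{-2}\cA^2\vC$. Hence the orbit is a unit circle in some
$F_k$, and $\gamma=\pm\Omega_k$. The value $V_+$ determines $k$ and the sign.
Thus on the given end $\delta,\delta_s\to0$, $\gamma\to\gamma_\infty$ and
$\lambda\to-\gamma_\infty$.

The limiting equations for $\delta$, $\vZ$ and $\vW_l$ have the characteristic
polynomials
\[
\mu^2+\gamma_\infty\mu+2,\qquad \mu^2+\gamma_\infty\mu+1,\qquad
\mu^2+\gamma_\infty\mu+1\pm i\Omega_l .
\]
For $l\ne k$ none of these has a root on the imaginary axis. So $\delta$, $\vZ$
and $\vW_l$ $(l\neq k)$ decay exponentially with their derivatives, and
$\|\cA\vC\|^2=\gamma_\infty^2+\cO(e^{-cs})$. By \eqref{eq:gamma} the bounded
function $g=\gamma-\gamma_\infty$ satisfies
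$g_s=-(2\gamma_\infty+o(1))g+\cO(e^{-cs})$, so it too decays exponentially.
The same is then true of
\[
\|\vT-\cA\vC/\gamma_\infty\|^2=1-2\gamma/\gamma_\infty+\|\cA\vC\|^2/\gamma_\infty^2 .
\]
Therefore $e^{-s\cA/\gamma_\infty}\vC(s)$ has an exponentially small
derivative, and it converges exponentially to a unit vector in $F_k$.
\end{proof}

\begin{lemma}\label{lem:AL}
If $V_+=0$ and $\vZ\wedge\vZ_s\not\equiv0$, then the end is an Abresch-Langer
end.
\end{lemma}
\begin{proof}
Since $\gamma\le0$, we have $\rho\le Ce^{-\|\vC\|^2/2}$ for $s\ge0$. Since
$\rho\,\vZ\wedge\vZ_s$ is a nonzero constant, we also have
$\rho\|\vC\|\ge c>0$. It follows that $\vC$ and $\lambda$ are bounded for
$s\geq0$, and that $\rho$ and $\|\vZ\wedge\vZ_s\|$ lie between positive
constants.

Let $I(s)=\int_s^\infty\|\vW\|^2$. By \eqref{eq:tail}, and because $\vW$ solves
a linear equation with bounded coefficients,
\[
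I(s)\le C\bigl(\|\vW(s)\|^2+\|\vW_s(s)\|^2\bigr)\le C'\int_s^{s+1}\|\vW\|^2
=C'\bigl(I(s)-I(s+1)\bigr).
\]
So $I$, $\vW$ and $\vW_s$ decay exponentially.

Now $\vZ$ lies in a plane in $N(\cA)$. Up to an error $\cO(e^{-cs})$, the pair
$X=(\vZ,\vZ_s/\|\vZ_s\|)$ solves the soliton system in this plane, and it stays
in a compact subset of $\{\vZ\wedge\vT\ne0\}$. On each component of this set we
use the coordinates $u=\ln\|\vZ\wedge\vT\|$, $u_s=\langle\vZ,\vT\rangle$ and
the angle $\theta$ of $\vT$. In these coordinates the plane system is
\[
u_{ss}=1-e^{2u},\qquad \theta_s=\pm e^u .
\]
The first equation is Hamiltonian, with a nondegenerate center and compact
energy levels. All its solutions are periodic, and the period is a smooth
function of the initial data. Hence the plane flow satisfies
$\|D\Phi_t\|\le C(1+t^2)$ wherever the energy is bounded. It follows that
$\Phi_{-s}X(s)$ has derivative $\cO(s^2e^{-cs})$, so it converges exponentially
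to some $X_*$. Applying $\Phi_s$, we find that $X(s)-\Phi_sX_*$ is
exponentially small.
\end{proof}

\begin{lemma}\label{lem:AL-exist}
Every Abresch-Langer curve $\vC_*$ in $N(\cA)$ is the limit of an end of a
soliton with $\vW\not\equiv0$.
\end{lemma}
\begin{proof}
Let $P$ be the plane of $\vC_*$. Consider the flow for solitons in
$P\oplus R(\cA)$ near $\vC_*$, modulo the rotations of $P$. For this flow
$\vC_*$ is periodic or stationary, so it gives a fixed point of a period map.
The linearized equation for $\vW$ decouples from the rest. On a complex line in
$F_1$, with $i=\cA/\Omega_1$, it is
$(\rho_*\phi_s)_s=-\rho_*(1-i\Omega_1)\phi$, where
$\rho_*=e^{-\|\vC_*\|^2/2}$ is periodic. The two Floquet multipliers have
product $1$. Neither has modulus $1$, for otherwise
$\rho_*\operatorname{Im}(\bar\phi\phi_s)$ would be periodic for some solution
$\phi\not\equiv0$, while its derivative is $\Omega_1\rho_*|\phi|^2$. So one
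multiplier lies inside the unit circle, and the strong stable manifold
\cite{Shub} of the fixed point contains solitons with $\vW\not\equiv0$. By
Lemma~\ref{lem:AL} each of these converges to a rotated copy of $\vC_*$, and we
may rotate it back.
\end{proof}

\section{Spiral ends}\label{sec:spiral}

From here on constants depend only on $\cA$. The next lemma and
Lemma~\ref{lem:AL-exist} prove Theorem~\ref{thm:exist}.

\begin{lemma}\label{lem:spiral}
If $\|\vC(s)\|\to\infty$, then the end is a spiral end. Each unit vector
$\xi_\infty$ belongs to exactly one such end.
\end{lemma}
\begin{proof}
By \eqref{eq:lambda-delta} every critical point of $\|\vC\|$ outside the closed
unit ball is a strict local maximum. So $\delta_s>0$ for large $s$, and we can
write $\vC=e^{\sigma\cB}\xi(\sigma)$ with $\sigma=\ln\|\vC\|$ and $\|\xi\|=1$.
Put $\eta=\xi_\sigma$ and $\vv=\cB\xi+\eta$, so that
$\vC_\sigma=e^{\sigma\cB}\vv$ and $\langle\xi,\vv\rangle=1$. The soliton
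equation says that $\vC_{\sigma\sigma}+\|\vC_\sigma\|^2\cB\vC$ is parallel to
$\vC_\sigma$, that is,
\[
\eta_\sigma=e^{2\sigma}\|\vv\|^2\eta-\cB^2\xi-2\cB\eta+\psi\vv
\]
for some scalar $\psi$. Taking the inner product with $\xi$ gives
$\psi=\langle\xi,\cB^2\xi+2\cB\eta\rangle-\|\eta\|^2$. We obtain an equation on
the tangent bundle of $\Sph^{n-1}$ of the form
\[
\xi_\sigma=\eta,\qquad \eta_\sigma=e^{2\sigma}\|\vv\|^2\eta+g(\xi,\eta),
\]
where $g$ is a polynomial, $\|g\|\le C(1+\|\eta\|)^3$, and
$\|\vv\|\ge\max\{1,c(1+\|\eta\|)\}$. Hence there are $K$ and $\sigma_0$ such
that
\begin{equation}\label{eq:blowup}
  \|\eta\|_\sigma\ge(1+\|\eta\|)^2\quad\text{whenever }\sigma\ge\sigma_0
  \text{ and }\|\eta\|\ge Ke^{-2\sigma}.
\end{equation}
A solution that enters this region blows up at a finite value of $\sigma$. Our
solution therefore satisfies $\|\eta\|<Ke^{-2\sigma}$, so
$\xi=\xi_\infty+\cO(e^{-2\sigma})$ and the end is a spiral end.

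Given $\xi_\infty$, solve backward from $(\xi,\eta)=(\xi_\infty,0)$ at
$\sigma=\sigma_1$. By \eqref{eq:blowup} the solution satisfies
$\|\eta\|\le Ke^{-2\sigma}$ on $[\sigma_0,\sigma_1]$. Letting
$\sigma_1\to\infty$ along a subsequence, we get an end with limit $\xi_\infty$.

Finally, let $(\Delta\xi,\Delta\eta)$ be the difference of two solutions with
the same limit, and put $D(\sigma)=\sup_{\sigma'\ge\sigma}\|\Delta\xi\|$. Since
$e^{2\sigma}\eta$ is bounded for both solutions, we have
\[
\|\Delta\eta\|_\sigma\ge\tfrac12e^{2\sigma}\|\Delta\eta\|-CD(\sigma)
\]
for large $\sigma$. Thus $\|\Delta\eta\|\le2Ce^{-2\sigma}D(\sigma)$, since
otherwise $\|\Delta\eta\|$ would increase from then on. Integration gives
$D(\sigma)\le Ce^{-2\sigma}D(\sigma)$. So $D=0$ for large $\sigma$, and the two
solitons coincide.
\end{proof}

\section{One turn near the axis}\label{sec:turn}

\subsection{Hermite coordinates}
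Fix a line $\ell\subset N(\cA)$ through the origin, and consider solitons
$\vC=(\vW,z)$ in $R(\cA)\oplus\ell$. A graph $\vW=\vW(z)$ is a soliton exactly
when
\begin{equation}\label{eq:graph}
  \vW''=(1+\vW'\cdot\vW')\,(z\vW'-\cB\vW).
\end{equation}
We will allow $z$ and $\vW$ to be complex. The dot then denotes the complex
bilinear extension of the inner product, and $\|\cdot\|$ the Hermitian norm.

The linear part of \eqref{eq:graph} is Hermite's equation. Let $D_\nu$ be the
parabolic cylinder function, and define operators on $R(\cA)$ by
\[
H(z)=e^{z^2/4}D_\cB(z),\qquad G(z)=H(-z),\qquad
\cM=\sqrt{2\pi}\,\Gamma(-\cB)^{-1}.
\]
These are functions of the normal matrix $\cB$, whose eigenvalues on $R(\cA)$
are $1\pm i\Omega_k$. They commute, they preserve each $F_k$, and they are real
for real $z$. From $|\Gamma(i\Omega)|^2=\pi/(\Omega\sinh\pi\Omega)$ we see that
on $F_k$ the operator $\cM$ is an isometry multiplied by
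\[
M_k=\sqrt{2\Omega_k(1+\Omega_k^2)\sinh\pi\Omega_k}.
\]
By \cite[\S\S12.2, 12.9]{DLMF}, $H$ and $G$ solve $Y''=zY'-\cB Y$, their
Wronskian is $HG'-H'G=\cM e^{z^2/2}$, and for large $z$ with
$|\arg z|\le\pi/6$,
\begin{equation}\label{eq:HG}
  H=z^\cB\bigl(1+\cO(z^{-2})\bigr),\qquad
  G=\cM e^{z^2/2}z^{-\cB-1}\bigl(1+\cO(z^{-2})\bigr).
\end{equation}
These expansions may be differentiated. Write $\zeta=1+|z|$ and
$E=|e^{z^2/2}|$. Throughout the sector we then have
\begin{equation}\label{eq:HGbounds}
  \|H^{(i)}\|\le C\zeta^{1-i},\qquad \|G^{(i)}\|\le CE\zeta^{i-2}\qquad(i=0,1,2).
\end{equation}
The \emph{Hermite coordinates} $a(z),b(z)$ of a graph are defined by
\[
\vW=Ha+Gb,\qquad \vW'=H'a+G'b .
\]
At $z=0$ this reads $\vW=H(0)(a+b)$, $\vW'=H'(0)(a-b)$. So the reflection
$z\mapsto-z$ interchanges $a(0)$ and $b(0)$.

\subsection{The arc leading to a tip}
A \emph{tip} is a point where $z_s=0$. By reflection we may assume that $z>0$
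there, and we describe the tip by $\tau=(R,\ve,\vy)$, where
\[
\vC=(\vy/R,R),\qquad \vT=(\ve,0).
\]
The arc leaving $\tau$ is the arc arriving at $\bar\tau=(R,-\ve,\vy)$,
traversed backward. Below, $\Pi$ stands for the identity on $R(\cA)$ or for any
one of the projections $\Pi_k$ onto $F_k$, and we abbreviate
$|\tau|_\Pi=\|\Pi\ve\|+\|\Pi\vy\|$.

\begin{lemma}\label{lem:turn}
For every $\eps>0$ there is an $R_\eps$ with the following property. If
$R>R_\eps$ and $\|\vy\|<R^{1/2}$, then the arc arriving at $\tau$ is a graph
over $0\le z\le R$ on which $\|\vW\|\le C(1+\|\vy\|)/R$. Its Hermite coordinates
$\va(\tau),\vb(\tau)$ at $z=0$ extend holomorphically to the complex domain
\[
|R|>R_\eps,\quad|\arg R|<\pi/8,\quad\ve\cdot\ve=1,\quad\|\ve\|<2,\quad
\|\vy\|<|R|^{1/2},
\]
and on this domain they satisfy
\begin{align}
  \bigl\|\Pi\va-R^{\cA-2}\Pi(\vy-\tfrac\pi2\ve)\bigr\|
  &\le\eps|R|^{-2}|\tau|_\Pi,\label{eq:a}\\
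  \bigl\|\Pi\vb-\cM^{-1}R^\cB e^{-R^2/2}\Pi\ve\bigr\|
  &\le\eps|Re^{-R^2/2}|\,|\tau|_\Pi+\eps\|\Pi\va\|.\label{eq:b}
\end{align}
\end{lemma}
\begin{proof}
Fix a large number $L$. In this proof $o(\cdot)$ refers to $|R|\to\infty$ with
$L$ fixed, uniformly on the complex domain. The constants $C$ do not depend on
$L$, provided that $|R|$ is large in terms of $L$. Note that $z^{\pm\cA}$ is
bounded in our sector.

\textbf{Step 1: the Grim Reaper.}
Put $\vW=\vw/R$, $z=R-x/R$, $s=t/R$, with the tip at $t=0$. Then
\begin{gather*}
\vw_{tt}=\tilde\lambda\vw_t-R^{-2}\cB\vw,\qquad
x_{tt}=\tilde\lambda x_t+1-R^{-2}x,\\
\tilde\lambda=R^{-2}\cB\vw\cdot\vw_t-(1-R^{-2}x)x_t,
\end{gather*}
with $(\vw,\vw_t,x,x_t)=(\vy,\ve,0,0)$ at $t=0$. As a system for
$(\vw-\vy,x)$ this depends polynomially on the parameters $R^{-2}$ and
$R^{-2}\vy$, both of which tend to zero. So the solution exists on $[-L,0]$, is
holomorphic in $\tau$, and converges in $C^2$ to the Grim Reaper
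\[
\vw-\vy=\ve\arctan\sinh t,\qquad x=\ln\cosh t .
\]
For real $\tau$ this part of the arc is therefore a graph over $z$. Moreover
$\tilde\lambda\to-\tanh t$, and $\Pi\vw$ solves the same linear equation as
$\vw$. Hence $\Pi\vw$ and $\Pi\vw_t$ differ from their Grim Reaper values by
$o(|\tau|_\Pi)$.

Let $z_1=R-x(-L)/R$. At $z_1$ the slope $\vW'=-\vw_t/x_t$ equals
$\ve/\sinh L+o(1)$, and $e^{-z_1^2/2}=e^{-R^2/2}(\cosh L+o(1))$. We substitute
these values and \eqref{eq:HG} in
\[
a=\cM^{-1}e^{-z^2/2}(G'\vW-G\vW'),\qquad b=\cM^{-1}e^{-z^2/2}(H\vW'-H'\vW),
\]
and obtain
\begin{equation}\label{eq:z1}
\begin{aligned}
  \Pi a(z_1)&=R^{\cA-2}\Bigl[\Pi\vy-\Bigl(\arctan\sinh L+\frac1{\sinh L}\Bigr)\Pi\ve
  +o(|\tau|_\Pi)\Bigr],\\
  \Pi b(z_1)&=\cM^{-1}R^\cB e^{-R^2/2}\bigl[(\coth L)\,\Pi\ve+o(|\tau|_\Pi)\bigr].
\end{aligned}
\end{equation}
The formula for $b$ and the bound for the slope also give
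\begin{equation}\label{eq:b1}
  \|b(z_1)\|E(z_1)\le Ce^{-L}|R| .
\end{equation}

\textbf{Step 2: continuation to $z=0$.}
We continue the solution of \eqref{eq:graph} along the straight segment from
$z_1$ to $0$. Since $z\vW'-\cB\vW=H''a+G''b$, variation of constants gives
\[
a'=-\cM^{-1}e^{-z^2/2}Gf,\qquad b'=\cM^{-1}e^{-z^2/2}Hf,\qquad
f=(\vW'\cdot\vW')(H''a+G''b).
\]
Let $p=\|\vW'\|$ and $\varphi=E\zeta^{-3}$. On the segment we have
$\varphi(z)\le C\varphi(z')$ whenever $|z|\le|z'|$. By \eqref{eq:HGbounds},
\begin{gather}
  \|\Pi a'\|+\varphi\|\Pi b'\|\le Cp^2\zeta\,U_\Pi,\qquad\text{where }
  U_\Pi=\|\Pi a\|+\varphi\|\Pi b\|,\label{eq:lev}\\
  \|b'\|\le Cp^2\zeta\bigl(\|a\|/(E\zeta)+\|b\|\bigr).\label{eq:lev2}
\end{gather}
Consider a subsegment $[z_0,z_1]$ on which the solution exists and
$I=\int p^2\zeta\,|dz|\le1$. Gronwall's inequality, applied to \eqref{eq:lev}
starting from $z_1$, and \eqref{eq:z1} give
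\begin{equation}\label{eq:U}
  U_\Pi(z)\le CU_\Pi(z_1)\le C|R|^{-2}|\tau|_\Pi .
\end{equation}
In particular $\|a\|\le C|R|^{-3/2}$. As $E\zeta$ increases with $|z|$, a
second application of Gronwall's inequality, now to \eqref{eq:lev2}, gives
\[
\|b(z)\|\le C\bigl(\|b(z_1)\|+|R|^{-3/2}/(E\zeta)\bigr).
\]
Hence $p\le C(|R|^{-3/2}+\|b(z_1)\|E/\zeta)$. Using
$\int E^2\zeta^{-1}|dz|\le CE(z_1)^2|R|^{-2}$ and \eqref{eq:b1}, we conclude
that
\begin{equation}\label{eq:I}
  I\le C\bigl(|R|^{-1}+e^{-2L}\bigr).
\end{equation}
This is less than $\frac12$ when $L$ and $|R|$ are large. So the solution
reaches $z=0$, depends holomorphically on $\tau$, and satisfies \eqref{eq:U}
and \eqref{eq:I} on the whole segment. The bound for $\vW$ follows from
$\|\Pi\vW\|\le C\zeta U_\Pi$.

\textbf{Step 3: the values at $z=0$.}
By \eqref{eq:lev} and \eqref{eq:U},
\begin{equation}\label{eq:adiff}
  \|\Pi a(0)-\Pi a(z_1)\|\le CI|R|^{-2}|\tau|_\Pi .
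\end{equation}
To estimate $b$, choose any $\beta>\|\Pi a(0)\|$, and put
$D(z)=\beta+\varphi(z)\|\Pi b(z_1)\|$ and $K=\max U_\Pi/D$. We integrate
\eqref{eq:lev}, starting from $0$ for $a$ and from $z_1$ for $b$. Up to
constant factors $D$ is increasing and $D/\varphi$ is decreasing, so
\[
\|\Pi a(z)-\Pi a(0)\|+\varphi(z)\|\Pi b(z)-\Pi b(z_1)\|\le CKI\,D(z).
\]
Thus $K\le1+CKI$, and so $K\le2$. Setting $z=0$ and letting $\beta$ decrease to
$\|\Pi a(0)\|$, we get
\begin{equation}\label{eq:bdiff}
  \|\Pi b(0)-\Pi b(z_1)\|\le CI\bigl(\|\Pi a(0)\|+\|\Pi b(z_1)\|\bigr).
\end{equation}
Now \eqref{eq:a} and \eqref{eq:b} follow from \eqref{eq:z1} and
\eqref{eq:I}--\eqref{eq:bdiff} if we choose first $L$ and then $R_\eps$ large.
\end{proof}

The arcs arriving at and leaving a tip $\tau$ as in this lemma together form
the \emph{excursion} of $\tau$. It joins two consecutive zeros of $z$, both
inside the unit ball, and $\tau$ is its only tip. Reflection interchanges the
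Hermite coordinates at $z=0$. Hence the excursion of $\tau_{j+1}$ continues
that of $\tau_j$, on the other side of $z=0$, if and only if
\begin{equation}\label{eq:match}
  \va(\tau_{j+1})=\vb(\bar\tau_j),\qquad \vb(\tau_{j+1})=\va(\bar\tau_j).
\end{equation}

\section{Exotic ends}\label{sec:exotic}

\subsection{The shape of the remaining ends}
We first show that an end which is not of one of the first three kinds is a
chain of excursions.

\begin{lemma}\label{lem:line}
If an end is not circular, Abresch-Langer or spiral, then $V_+=0$, the soliton
lies in $R(\cA)\oplus\ell$ for some line $\ell\subset N(\cA)$, and the end
accumulates at every point of $\ell$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lem:circle} and \ref{lem:AL}, $V_+=0$ and $\vZ$ lies in a
subspace $\ell$ of dimension at most one. By Lemma~\ref{lem:spiral} the
$\omega$-limit set contains an orbit. On this orbit $V\equiv0$, so
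$\cA\vC\equiv0$ by \eqref{eq:V}. It is thus a complete unit speed curve in
$\ell$. So $\ell$ is a line and the orbit covers it.
\end{proof}

The condition $V_+\le0$ determines to leading order where a soliton can turn.

\begin{lemma}\label{lem:tip}
Let $\vC$ be a soliton in $R(\cA)\oplus\ell$ with $V_+\le0$. Suppose that
$\|\vC\|$ has a local maximum at $s_0$, with $r=\|\vC(s_0)\|$ large. Then there
is a tip $\tau=(R,\ve,\vy)$ within arc length $r^{-2}$ of $s_0$. Uniformly as
$r\to\infty$ one has $R=r+o(1)$, $\|\va(\bar\tau)\|\le C\|\vb(\bar\tau)\|$, and
\begin{align}
  \Pi\vy&=-\tfrac\pi2\Pi\ve+o(\|\Pi\ve\|),\label{eq:y}\\
  \Pi\va(\tau)&=-\pi R^{\cA-2}\bigl(\Pi\ve+o(\|\Pi\ve\|)\bigr),\label{eq:ain}\\
  \Pi\vb(\bar\tau)&=-\cM^{-1}R^\cB e^{-R^2/2}\bigl(\Pi\ve+o(\|\Pi\ve\|)\bigr).
  \label{eq:bout}
\end{align}
\end{lemma}
\begin{proof}
Take $s_0=0$. Then $\lambda_0=\lambda(0)=-\gamma(0)$ satisfies
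$0\le\lambda_0\le Cr$, and
\[
\|\cB\vC(0)\|^2=r^2+\|\cA\vC(0)\|^2\ge r^2+\lambda_0^2 .
\]
For $0\le s\le1$ the quantity $\|\cB\vC\|^2$ changes by at most $Cr$. So
\eqref{eq:lambda-delta} gives $\lambda_s\le-r^2/2$ as long as
$-r/2\le\lambda\le\lambda_0$. Thus $\lambda$ reaches $-r/2$ at some $s\le C/r$.
Since $\lambda_s\le1$, it then stays below $-r/4$ until $s=1$. It follows that
$\rho(s)\ge ce^{rs/4}$ on $[0,1]$.

Let $w=\|\vW(0)\|$ and $t=\min\{1,w/2\}$. On $[t/2,t]$ we have $\|\vW\|\ge w/2$,
so \eqref{eq:tail} gives $w^2te^{rt/8}\le Cw$. Hence $t^2e^{rt/8}\le C$, and
therefore $w\le Cr^{-1}\ln r$.

After a reflection we have $z(0)=r+o(1)$. From
$zz_s=-\langle\vW,\vW_s\rangle$ at $s=0$ we get $|z_s(0)|\le Cr^{-2}\ln r$. For
$|s|\le r^{-2}$ we have $|z_s|\le C/r$ and $|\lambda|\le Cr$, so that
$z_{ss}=\lambda z_s-z\le-r/2$. This interval therefore contains a tip $\tau$,
and $\|\vy\|\le C\ln R$. Lemma~\ref{lem:turn} applies to $\tau$ and to
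$\bar\tau$.

On the arc leaving $\tau$ we have $z_s<0$, while $\gamma_k\le0$ for all $k$ by
Lemma~\ref{lem:weyl}. So $\langle\cA\Pi\vW,\Pi\vW'\rangle\ge0$ at $z=0$. With
$a=\Pi\va(\bar\tau)$ and $b=\Pi\vb(\bar\tau)$ this says
\[
\bigl\langle\cA H(0)(a+b),H'(0)(a-b)\bigr\rangle\ge0 .
\]
On the other hand, Hermite's equation gives
$(e^{-z^2/2}\langle\cA Ha,H'a\rangle)'=e^{-z^2/2}\|\cA Ha\|^2$, so that
\[
\langle\cA H(0)a,H'(0)a\rangle=-\int_0^\infty e^{-z^2/2}\|\cA H(z)a\|^2dz\le-c\|a\|^2.
\]
Therefore $\|a\|\le C\|b\|$. Combined with \eqref{eq:b} for small $\eps$, this
yields $\|a\|\le CRe^{-R^2/2}|\tau|_\Pi$. Now \eqref{eq:a}, applied to
$\bar\tau$, shows that $\Pi(\vy+\frac\pi2\ve)=o(|\tau|_\Pi)$, which implies
\eqref{eq:y}. Substituting this in \eqref{eq:a} and \eqref{eq:b} we obtain
\eqref{eq:ain} and \eqref{eq:bout}.
\end{proof}

\begin{lemma}\label{lem:chain}
Consider an end as in Lemma~\ref{lem:line}. After any local maximum of
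$\|\vC\|$ whose value exceeds a sufficiently large constant, the soliton
consists of excursions with tips $\tau_0,\tau_1,\dots$. These satisfy
\eqref{eq:match}, the conclusions of Lemma~\ref{lem:tip},
$\|\vy_j+\frac\pi2\ve_j\|\le1$, and $R_{j+1}\ge2R_j$. In particular the end is
exotic.
\end{lemma}
\begin{proof}
Fix $r_0$ so large that for $r\ge r_0$ Lemma~\ref{lem:tip} holds with all
relative errors below $\frac1{10}$. Let $\tau_0$ be the tip near the given
maximum, and let its excursion end at $s_1$. There
$\|\vW\|+\|\vW'\|\le CR_0e^{-R_0^2/2}$. If $R_0$ is large, then by continuous
dependence the soliton is $C^1$ close to $\ell$ on $[s_1,s_1+r_0+1]$.

The soliton later returns to the unit ball, so $\|\vC\|$ has a first local
maximum $s_2$ after $s_1+2$. Its value is at least $r_0$, and $\|\vC\|>1$ on
$[s_1+2,s_2]$. Let $\tau_1$ be the tip near $s_2$. Its excursion begins at a
zero of $z$ in the unit ball, and the last such zero before $s_2$ is $s_1$. So
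\eqref{eq:match} holds for $j=0$. By \eqref{eq:ain} and \eqref{eq:bout} we get
$R_1^{-2}\le CR_0e^{-R_0^2/2}$, and hence $R_1\ge2R_0$. We now repeat the
argument.

The end has arbitrarily high local maxima of $\|\vC\|$, because it accumulates
on all of $\ell$. On the $j$th excursion $\|\vW\|\le C/R_j$, so $\vW\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exotic}\,\textup{(b)}]
From \eqref{eq:match}, \eqref{eq:ain} and \eqref{eq:bout} we get, for each $l$,
\[
\pi R_{j+1}^{-2}\|\Pi_l\ve_{j+1}\|
=\bigl(1+o(1)\bigr)M_l^{-1}R_je^{-R_j^2/2}\|\Pi_l\ve_j\| .
\]
By \eqref{eq:y}, $\Pi_l\ve_j=0$ if and only if $\vW_l\equiv0$. Since
$M_1<M_2<\cdots$, the ratio $\|\Pi_l\ve_j\|/\|\Pi_k\ve_j\|$ tends to zero for
every $l>k$. So $\|\Pi_k\ve_j\|\to1$, and the case $l=k$ is the asserted
formula.
\end{proof}

\subsection{Construction and uniqueness}
It remains to solve the matching conditions. We describe a tip by
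$X=(\vu,\vq)$, where
\[
\vu=\pi R^{\cA-2}\ve,\qquad \vq=R^{\cA-2}(\vy+\tfrac\pi2\ve),
\]
and we use the norm $\|X\|=\|\vu\|+\|\vq\|$. The inverse transformation is
\begin{equation}\label{eq:inverse}
  R=\sqrt\pi\,(\vu\cdot\vu)^{-1/4},\qquad \ve=\pi^{-1}R^{2-\cA}\vu,\qquad
  \vy=R^{2-\cA}(\vq-\tfrac12\vu).
\end{equation}
On the set $\cD=\{0<\|\vu\|\le\pi R_*^{-2},\ \|\vq\|\le\|\vu\|\}$ we define
$f_1,\dots,f_4$ by
\[
\va(\tau)=\vq-\vu+f_1(X),\quad \va(\bar\tau)=\vq+f_2(X),\quad
\vb(\tau)=f_3(X),\quad \vb(\bar\tau)=f_4(X).
\]

\begin{lemma}\label{lem:lip}
If $R_*$ is large, the $f_i$ extend to maps $R(\cA)\times R(\cA)\to R(\cA)$ that
vanish at the origin and have Lipschitz constant at most $\frac1{20}$.
\end{lemma}
\begin{proof}
Let $\eps>0$ and take $R_*$ large in terms of $\eps$. There is a $c>0$,
independent of $\eps$, such that for each $X\in\cD$ the formulas
\eqref{eq:inverse} map the complex ball of radius $2c\|\vu\|$ about $X$
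holomorphically into the domain of Lemma~\ref{lem:turn}, with $\|\vy\|\le10$.
Here $\ve\cdot\ve=1$ because $R^\cA$ is a complex orthogonal matrix. By
\eqref{eq:a} and \eqref{eq:b} we have $\|f_i\|\le C\eps\|\vu\|$ on this ball.
Cauchy's inequality gives $\|Df_i\|\le C\eps$ on the ball of radius $c\|\vu\|$.

Put $f_i(0)=0$, and let $X,X'\in\cD\cup\{0\}$ with $\|\vu'\|\le\|\vu\|$. If
$\|X-X'\|\le c\|\vu\|$ we use the bound for $Df_i$, and otherwise the bound for
$f_i$. In both cases $\|f_i(X)-f_i(X')\|\le C\eps\|X-X'\|$. Now extend each
coordinate of $f_i$ with the same Lipschitz constant, and choose $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exotic}\,\textup{(a)}]
The conditions \eqref{eq:match}, for all $j\ge0$, are equivalent to
\begin{equation}\label{eq:fixed}
\begin{aligned}
  \vq_j&=f_3(X_{j+1})-f_2(X_j),\\
  \vu_{j+1}&=f_3(X_{j+2})-f_2(X_{j+1})+f_1(X_{j+1})-f_4(X_j).
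\end{aligned}
\end{equation}
We use the extended $f_i$, and regard \eqref{eq:fixed} as a fixed point problem
for the bounded sequence $Y=(\vq_0,X_1,X_2,\dots)$, with parameter $\vu_0$. In
the supremum norm the right hand side has Lipschitz constant at most
$\frac3{10}$, both in $Y$ and in $\vu_0$. So there is exactly one bounded
solution. It is a Lipschitz function of $\vu_0$, and
$\|Y\|\le\frac12\|\vu_0\|$. Every shift of a solution is again a solution, and
hence
\begin{equation}\label{eq:decay}
  \|\vq_j\|\le\tfrac12\|\vu_j\|,\qquad\|X_{j+1}\|\le\tfrac12\|\vu_j\|\qquad(j\ge0).
\end{equation}

\textbf{Existence.} Given $R\ge R_*$ and $\ve$, take
$\vu_0=\pi R^{\cA-2}\ve$. We claim that all $X_j$ lie in $\cD$. By
\eqref{eq:decay} it suffices to show that $X_j\in\cD$ implies $\vu_{j+1}\ne0$.
If $\vu_{j+1}=0$, then $X_{j+1}=0$, and \eqref{eq:fixed} gives
$\va(\bar\tau_j)=\vb(\bar\tau_j)=0$. The arc leaving $\tau_j$ would then be
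tangent to $\ell$ at the origin, and so it would be part of $\ell$. This is
impossible, since it starts at a tip.

So the $X_j$ define tips $\tau_j$ that satisfy \eqref{eq:match}. Their
excursions, reflected alternately, join to form one soliton. By
\eqref{eq:decay} we have $R_j\to\infty$, and on the $j$th excursion
$\|\vW\|\le C/R_j$. Hence the end is exotic. The vector $\vW_0=\vy_0/R$ depends
continuously on $(R,\ve)$.

\textbf{Uniqueness.} Suppose that the soliton with $\vC(0)=(\vW_0,R)$,
$\vT(0)=(\ve,0)$ has an exotic end. Then $V_+=0$, and $V_-<0$ because the
soliton does not lie in $N(\cA)$. By Lemma~\ref{lem:circle}, $\|\vC\|\to1$ as
$s\to-\infty$. Therefore the component $J$ of $\{s:\|\vC(s)\|>1\}$ that
contains $0$ also contains a local maximum of $\|\vC\|$ with value at least
$R$. Apply Lemma~\ref{lem:chain} to this maximum. The excursion of $\tau_0$
begins and ends in the unit ball, so it covers $J$, and its only tip is
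$\tau_0$. Thus $\tau_0$ is the point $s=0$. By the same lemma all $X_j$ lie in
$\cD$, and they form a bounded solution of \eqref{eq:fixed}. This determines
$\vq_0$, and hence $\vW_0$. The asymptotic formula for $\vW_0$ is \eqref{eq:y}.

Finally, by Lemma~\ref{lem:chain} every exotic end has arbitrarily high tips
with $z>0$, so it is one of the ends just found.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exotic}\,\textup{(c)}]
For $n=3$ the rotations about $\ell$ act transitively on the vectors $\ve$. So,
up to symmetry, there is exactly one soliton with an exotic end and a tip of a
given height $R\ge R_*$. Let $h(R)\ge2R$ be the height of its next tip. The
function $h$ is continuous, by the proof of (a). It is injective, because
$h(R)$ determines the soliton and the later tip, and hence the preceding tip.
Thus $h$ is an increasing homeomorphism of $[R_*,\infty)$ onto $[R^*,\infty)$,
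where $R^*=h(R_*)$. A tip of height $R\ge R^*$ is therefore preceded by one of
height $h^{-1}(R)\le R/2$. It follows that each of these solitons has exactly
one tip with height in $[R_*,R^*)$.
\end{proof}

\section{Global behavior}\label{sec:global}

Lemmas \ref{lem:line} and \ref{lem:chain} show that every end is of one of the
four kinds, and these clearly exclude each other. The next two lemmas complete
the proof of Theorem~\ref{thm:class}. Both use the following observation. For
$l<k$ the polynomial
\begin{equation}\label{eq:char}
  \mu^2+\Omega_l\mu+1\pm i\Omega_k
\end{equation}
has one root with positive real part, and hence one with real part less than
$-\Omega_l$. Indeed, it has a root on each side of the imaginary axis when
$\Omega_k$ is large, and a root can cross this axis only at
$\Omega_k=\Omega_l$.

\begin{lemma}
If $k$ is the largest index with $\vW_k\not\equiv0$, then one end of the
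soliton converges to a circle in $F_k$.
\end{lemma}
\begin{proof}
By \eqref{eq:gamma}, $\gamma_k\not\equiv0$. After reversing the orientation if
necessary, $\gamma_k>0$ at some point. By Lemma~\ref{lem:weyl} we then have
$V_+>0$ and $\int_0^\infty\rho\|\vW_k\|^2=\infty$. By Lemma~\ref{lem:circle}
the end converges to a circle in some $F_l$ with $l\le k$, and
$\lambda\to-\Omega_l$, so that $\rho=e^{(\Omega_l+o(1))s}$. If $l<k$, then
Perron's theorem and \eqref{eq:char} show that the bounded solution $\vW_k$ is
$\cO(e^{-\Omega_ls})$. The integral would then be finite. So $l=k$.
\end{proof}

\begin{lemma}
The initial data with $V_+=\Omega_me^{-1/2}$ form an open set of full measure.
\end{lemma}
\begin{proof}
The possible values of $V_+$ are $0$ and $\pm\Omega_ke^{-1/2}$. Since $V$ is
continuous and nondecreasing, the set on which $V_+$ takes the largest of these
values is open.

The vector field $(\vT,-\pro_\vT\cB\vC)$ on $\R^n\times\Sph^{n-1}$ has
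divergence $(n-1)\lambda$. With respect to the finite measure
$d\nu=e^{-(n-1)\|\vC\|^2/2}\,d\vC\,d\vT$ its divergence is therefore
$-(n-1)\gamma$. The set $S=\{V_+\le0\}$ is invariant, so
\[
\nu(S)=\nu(\Phi_1S)=\int_S\exp\Bigl(-(n-1)\int_0^1\gamma\,ds\Bigr)d\nu .
\]
By \eqref{eq:tail} we have $\gamma<0$ on $S$, except on the null set where
$\vW=\vW_s=0$. Hence $\nu(S)=0$.

It remains to consider $V_+=\Omega_le^{-1/2}$ with $l<m$. The rotations
$e^{\theta\cA}$ commute with $\Phi_s$, so $e^{-s\cA/\Omega_l}\Phi_s$ is a flow.
By Lemma~\ref{lem:circle} the orbits in question converge, under this flow, to
points of the compact set of equilibria
\[
\{(\vC,\cA\vC/\Omega_l):\vC\in F_l,\ \|\vC\|=1\}.
\]
By \eqref{eq:char} with $k=m$, the linearization at each of these has an
eigenvalue with positive real part. By the center-stable manifold theorem
\cite{Shub}, each has a neighborhood such that the forward orbits that stay in
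it lie on a $C^1$ submanifold of positive codimension. Finitely many such
neighborhoods cover the set of equilibria. The orbits in question thus lie in a
countable union of images of these submanifolds under the flow, which is a null
set.
\end{proof}

Applying this lemma to $\vC(s)$ and to $\vC(-s)$ proves the last assertion of
Theorem~\ref{thm:class}.

\end{document}
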